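\documentclass[aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{Continuous sample space reducing process with general splitting and state-dependent noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chhimpa and Yadav argued that the continuous noisy sample space reducing (SSR) process has a power-law size distribution with exponent $\alpha=1+\lambda$, for uniform splitting and a constant noise parameter $\lambda$. We treat a general splitting density $p(x)$ together with a measurable noise profile $\lambda(z)$ that is bounded away from zero. We prove that the size distribution scales with exponent $\alpha$ if and only if $\int_z^1p(x)x^{\alpha-2}\lambda(z/x)\,dx\to1$ as $z\to0$. We then find the distribution to second order in the modulation of the noise, with a rigorous error bound. The leading term is $\sqrt{d\alpha/d\lambda}\,\exp\int_z^1\alpha(\lambda(s))\,ds/s$, and the correction is an explicit nonlocal quadratic form. The leading term is asymptotically exact, up to a constant, when the modulation is square integrable in $\ln z$. This threshold is sharp for every $p$ other than a pure power. The survival time statistics follow from these results.
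\end{abstract}

\maketitle

\section{Introduction}
In many history-dependent systems, such as a growing sentence or a breaking solid, each step narrows the set of outcomes that remain. The \emph{sample space reducing} (SSR) process models this narrowing and produces Zipf's law~\cite{Murtra2015}. In the \emph{noisy} SSR process, a step is reducing with probability $\lambda$ and otherwise starts afresh from the full space.

Chhimpa and Yadav~\cite{Chhimpa2025} formulated a continuous version as a multiplicative process that stops at a visibility parameter $\epsilon$. For uniform splitting and constant $\lambda$, a scaling ansatz and simulations led them to the size exponent $\alpha=1+\lambda$ and to a survival time of order $\epsilon^{-(1-\lambda)}$ (see also Ref.~\cite{Yadav2017}). They asked how far the scaling extends in generalized SSR processes.

Earlier work answers parts of this question. If the next state is drawn from a fixed prior restricted to the smaller states, the master equation reduces to a first-order differential equation, which can be solved for any state-dependent noise~\cite{Murtra2018,Benavides2026}. This covers the splitting densities $p(x)=\nu x^{\nu-1}$. For general multipliers and constant noise, the exponent is the root of a moment equation~\cite{Manrubia1999}, and there is an extension to finite Markov modulation~\cite{Beare2022}. State-dependent resets have been solved for deterministic growth~\cite{Zanette2020}. The closest rigorous work known to us~\cite{Denisov2019} gives stationary tails of Markov chains on the integers whose jump laws converge at infinity, under conditions on the manner of convergence.

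In this paper, the splitting is general and the noise is state-dependent at the same time. The profile need not be continuous or have a limit, and no closed equation of first order is available. Theorem~\ref{th1} is a necessary and sufficient condition for scaling. Theorem~\ref{th2} gives the distribution itself, including its amplitude and the first nonlocal correction, for every profile. It shows that a local formula of the type found in Refs.~\cite{Murtra2018,Benavides2026} holds for all profiles only when $p$ is a pure power. The amplitude and the square-integrability threshold are counterparts of the Liouville--Green and Hartman--Wintner theorems for differential equations~\cite{Eastham1989}.

Section~\ref{s2} defines the model. Section~\ref{s3} proves the criterion for scaling, and Sec.~\ref{s4} finds the distribution for modulated noise. Section~\ref{s5} treats the survival time, and Sec.~\ref{s6} is a summary. The appendix proves the renewal estimates used in the text.

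\section{Model Definition}\label{s2}
Let $x(1),x(2),\dots$ be independent, with density $p(x)$ on $(0,1)$. Starting from $z(0)=1$, set
\begin{equation}
z(t+1)=\begin{cases}x(t+1)\,z(t),&\text{with probability }\lambda(z(t)),\\ x(t+1),&\text{otherwise.}\end{cases}
\end{equation}
The survival time $\tau$ is the first time at which $z(t)\le\epsilon$. Write $M(s)=\langle x^{-s}\rangle$. We assume throughout that, for some $c>0$ and $0<\lambda_-<1$,
\begin{equation}\label{A}
p(x)\le Cx^{c-1},\qquad \lambda_-\le\lambda(z)\le1,\qquad \lambda_-M(c)>1,
\end{equation}
where $M(c)=\infty$ is allowed. Any $\lambda_->0$ is admissible if $p(x)/x^{c-1}$ is bounded and stays away from zero near $x=0$, or if $p$ is bounded and vanishes near $0$. Below, $C$ denotes positive constants that depend only on $p$, $c$ and $\lambda_-$.

For a number $\lambda\in[\lambda_-,1]$, define the smooth functions $\theta(\lambda)$ and $\alpha(\lambda)$ by
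\begin{equation}\label{root}
\lambda M(\theta(\lambda))=1,\qquad \alpha(\lambda)=2-\theta(\lambda),\qquad \alpha'(\lambda)=\frac1{\lambda^2M'(\theta(\lambda))}.
\end{equation}
Then $0\le\theta(\lambda)\le\theta_+:=\theta(\lambda_-)<c$. Put $\eta=c-\theta_+$.

We work with $y=\ln(1/z)$ and $L=\ln(1/\epsilon)$. We write $\lambda_y=\lambda(e^{-y})$, with $\lambda_y=\lambda(1)$ for $y<0$. The step $-\ln x$ has density $k(t)=e^{-t}p(e^{-t})\le Ce^{-ct}$, with tail $k_1(t)=\int_t^\infty k$.

The noise steps cut the trajectory into independent, identically distributed \emph{runs}. Let $u(y)$ be the mean density of the states in one run, and let $q(L)$ be the probability that a run reaches $L$. Conditioning on the preceding state gives
\begin{equation}\label{ren}
u(y)=k(y)+\int_0^yk(y-s)\lambda_su(s)\,ds,\qquad q(L)=k_1(L)+\int_0^Lk_1(L-s)\lambda_su(s)\,ds.
\end{equation}
The $(j+1)$th run is started with probability $(1-q)^j$, independently of its own course. Hence the mean density of visits at times $1\le t<\tau$ is $u(y)/q(L)$ for $y<L$.

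Following the appendix of Ref.~\cite{Chhimpa2025} and Ref.~\cite{Blasius2009}, we obtain the size distribution by dividing the density of visits in $z$ by $z$, as conservation of size requires. Thus, for $\epsilon<z<1$,
\begin{equation}\label{size}
\PP_\epsilon(z)=\frac{\PP(z)}{q(L)},\qquad \PP(z)=\frac{u(y)}{z^2},\qquad \langle\tau\rangle=1+\frac1{q(L)}\int_0^Lu(y)\,dy.
\end{equation}
The visibility parameter only fixes the normalization, so we study $\PP(z)$.

For $p(x)=\nu x^{\nu-1}$, Eq.~(\ref{ren}) gives the known solution~\cite{Murtra2018}
\begin{equation}\label{power}
u(y)=\nu q(y)=\nu\exp\Big[-\nu\int_0^y(1-\lambda_s)\,ds\Big].
\end{equation}
For $\nu=1$ and constant $\lambda$, this yields exactly $\PP_\epsilon(z)=\epsilon^{\lambda-1}z^{-1-\lambda}$. The power law belongs to the visible range $z>\epsilon$, where the fits of Ref.~\cite{Chhimpa2025} were made. The final size $z(\tau)$ is then uniform on $(0,\epsilon)$.

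\section{Sample space size distribution: criterion for scaling}\label{s3}
We say that the size distribution \emph{scales with exponent} $\alpha$ if $\PP(bz)/\PP(z)\to b^{-\alpha}$ as $z\to0$, for every $b>1$.

\begin{theorem}\label{th1}
The size distribution scales with exponent $\alpha$ if and only if
\begin{equation}\label{crit}
\lim_{z\to0}\int_z^1p(x)\,x^{\alpha-2}\,\lambda(z/x)\,dx=1.
\end{equation}
\end{theorem}

We need two lemmas, which are proved in the appendix. For a number $\lambda\in[\lambda_-,1]$, the function $K(t)=\lambda k(t)e^{\theta(\lambda)t}$ is a probability density. Let $m=\lambda M'(\theta(\lambda))$ and $m_2=\lambda M''(\theta(\lambda))$ be its first two moments. With $*$ denoting convolution on $[0,\infty)$, put
\begin{equation}
U=\sum_{n\ge1}K^{*n},\qquad W=U-\frac1m .
\end{equation}
Thus $W$ is the transient part of the renewal density of $K$. It depends only on $p$ and the number $\lambda$.

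\begin{lemma}\label{l1}
(a) There is $\gamma_0>0$ such that $|W(t)|+|\partial_\lambda W(t)|\le Ce^{-\gamma_0t}$.

(b) There is $T\ge1$ such that $u(y)\ge e^{-\theta_+y}/C$ for $y\ge T$. After $u(y)$ is replaced by $u(T)$ for $y<T$, we have, for all real $y$ and $t\ge0$,
\begin{gather}
e^{-Ct}/C\le u(y-t)/u(y)\le Ce^{\theta_+t},\label{B1}\\
\int_0^\infty k(t)\lambda_{y-t}\frac{u(y-t)}{u(y)}\,dt=1+O\big(\min\{1,e^{-\eta y}\}\big).\label{B2}
\end{gather}
\end{lemma}

The replacement does not affect small $z$. We keep it until the end of Sec.~\ref{s4}. The second lemma compares $u$ with a trial function.

\begin{lemma}\label{l2}
Let $0\le\vartheta(y)\le\theta_+$ be measurable. Let $\varphi(y)=\exp(-\int_0^y\vartheta)$ for $y\ge0$ and $\varphi=1$ for $y<0$. Put
\begin{equation}
\chi=\ln\frac{u}{u(T)\varphi},\qquad \delta(y)=\int_0^\infty k(t)\lambda_{y-t}\frac{\varphi(y-t)}{\varphi(y)}\,dt-1,\qquad f(y)=|\delta(y)|+e^{-\eta y}.
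\end{equation}
Then, decreasing $\gamma_0$ if necessary, for $0\le y'\le y$,
\begin{equation}\label{comp}
|\chi(y)-\chi(y')|\le C\Big[f(y)+f(y')+\int_0^y\min\{1,e^{-\gamma_0(y'-s)}\}f(s)\,ds\Big].
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th1}]
Put $\theta=2-\alpha$. Scaling means that $u(y-t)/u(y)\to e^{\theta t}$ for every $t>0$. The criterion reads $\int_0^yk(t)e^{\theta t}\lambda_{y-t}\,dt\to1$.

If scaling holds, Eq.~(\ref{B1}) gives $\theta\le\theta_+$. Dominated convergence in Eq.~(\ref{B2}) then gives the criterion.

Conversely, the criterion implies $\lambda_-M(\theta)\le1\le M(\theta)$, so $0\le\theta\le\theta_+$. Apply Lemma~\ref{l2} with $\vartheta\equiv\theta$. The function $f$ is bounded and tends to zero. Hence $\chi(y)-\chi(y-t)\to0$ for every $t$, which is scaling.
\end{proof}

\begin{corollary}
(i) If $\lambda(z)\to\lambda_*$, at any rate, the exponent is $\alpha(\lambda_*)$. The law $\alpha(\lambda)=1+\lambda$ holds on an interval of $\lambda$ if and only if $p$ is uniform.

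(ii) Suppose that $\alpha>2-c$ and that $M(2-\alpha+i\omega)\neq0$ for all real $\omega$. Then scaling with exponent $\alpha$ holds if and only if
\begin{equation}
\lim_{z\to0}\frac1{\ln b}\int_z^{bz}\lambda(s)\frac{ds}s=\frac1{M(2-\alpha)}\quad\text{for every }b>1.
\end{equation}
\end{corollary}

\begin{proof}
The first claim of (i) is immediate from Eq.~(\ref{crit}). For constant noise it is the moment condition of Ref.~\cite{Manrubia1999}. The law $\alpha=1+\lambda$ means that $M(\theta)=1/(1-\theta)$ on an interval, and this Laplace transform determines $k(t)=e^{-t}$.

For (ii), we use Wiener's Tauberian theorem~\cite{Rudin}. If $F\in L^1$ has a nowhere vanishing Fourier transform, $\lambda_y$ is bounded, and $\int F(t)\lambda_{y-t}\,dt\to a\int F$, then the same limit holds for every $F\in L^1$. Taking $F=ke^{(2-\alpha)t}$ gives one direction. The other holds because step functions are dense in $L^1$.
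\end{proof}

The hypothesis in (ii) cannot be dropped. Suppose that we always keep the longer piece of a uniformly broken stick, so that $p=2$ on $[1/2,1]$. Take
\[
\lambda(z)=\frac1{2\ln2}+a\cos(2\pi\log_2z),\qquad |a|\le\tfrac14 .
\]
With $\vartheta\equiv1$ we have $\delta(y)=0$ for $y>\ln2$, so $\chi$ converges by Eq.~(\ref{comp}). Thus $z\PP(z)$ tends to a positive constant, although the noise oscillates on all scales.

\section{Sample space size distribution for modulated noise}\label{s4}
We now determine $\PP(z)$ itself, whether or not it scales. Define the running geometric mean $\bar\lambda_y$ and the \emph{modulation} $\sigma$ of the noise by
\begin{equation}
\ell(y)=\ln\lambda_y,\qquad \bar\ell(y)=\ln\bar\lambda_y=\int_0^\infty e^{-t}\ell(y-t)\,dt,\qquad \sigma=\ell-\bar\ell .
\end{equation}
The modulation is bounded, vanishes for $y<0$, and satisfies $\bar\ell\,'=\sigma$. With $\gamma=\min\{\eta,\gamma_0\}/6$, we measure its local strength by
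\begin{equation}
N(y)^2=e^{-\gamma y}+\int_0^ye^{-\gamma(y-s)}\sigma(s)^2\,ds .
\end{equation}
Note that $N\to0$ if $\sigma\to0$, or if $\sigma\in L^n$ for some finite $n$. Finally, put
\begin{align}
\PP_{\rm loc}(z)&=\sqrt{\alpha'(\bar\lambda_y)}\,\exp\int_z^1\alpha(\lambda(s))\frac{ds}s,\label{loc}\\
Q(y)&=\frac1{2m}\int_0^\infty W(t)\,[\ell(y)-\ell(y-t)]^2\,dt,\label{Q}
\end{align}
where $m$ and $W$ are evaluated at $\bar\lambda_y$.

\begin{theorem}\label{th2}
For every noise profile there is a function $\rho$ such that, for all $y=\ln(1/z)\ge T$,
\begin{equation}\label{main}
\ln\frac{\PP(z)}{\PP_{\rm loc}(z)}=-\int_0^yQ(s)\,ds+\int_0^y\rho(s)\,ds+O(N(y)),\qquad \int_0^y|\rho|\le C+C\int_0^y|\sigma|^3 .
\end{equation}
\end{theorem}

\begin{proof}
Write $\bar\theta_y=\theta(\bar\lambda_y)$, so that $\bar\theta_y'=-\sigma(y)/m$. Fix $y\ge0$ and write $N=N(y)$. Evaluate $K,m,m_2,W$ at $\bar\lambda_y$. Integrals without limits run over $(0,\infty)$. The definition of $N$ and the Cauchy--Schwarz inequality give
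\begin{equation}\label{N}
\int_{y-t}^y\sigma^2\le e^{\gamma t}N^2,\qquad \int_{y-t}^y|\sigma|\le Ce^{\gamma t}N,\qquad \int e^{-\gamma t}|\sigma(y-t)|\,dt\le CN,
\end{equation}
and $N(y-t)\le e^{\gamma t/2}N$ for $t\le y$.

\emph{Step 1: the local shape of $u$.} Put
\[
g(t)=\ell(y-t)-\bar\ell(y),\qquad \psi(t)=\ln\frac{u(y-t)}{u(y)}-\bar\theta_yt,\qquad \phi=g+\psi .
\]
By Eq.~(\ref{N}), $|g(t)|\le|\sigma(y-t)|+Ce^{\gamma t}N$. Also $I(t):=\int_0^t(\bar\theta_{y-t'}-\bar\theta_y)\,dt'=O(te^{\gamma t}N)$.

Apply Lemma~\ref{l2} with $\vartheta=\bar\theta$. For $t\le y$, the integrand that defines $\delta(y)$ is $K(t)e^{g(t)+I(t)}$. Both this function and $K(t)$ are at most $Ce^{-\eta t}$. Since $\int K=1$,
\[
|\delta(y)|\le C\int_0^ye^{-\eta t}\big(|g(t)|+|I(t)|\big)\,dt+Ce^{-\eta y}\le CN .
\]
Thus $f\le CN$ at every point. Equation~(\ref{comp}) now gives $|\chi(y)-\chi(y-t)|\le Ce^{\gamma t}N$ for $t\le y$. As $\psi(t)=\chi(y-t)-\chi(y)+I(t)$, we get
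\begin{equation}\label{shape}
|\psi(t)|\le Ce^{2\gamma t}N,\qquad \int e^{-5\gamma t}\phi(t)^2\,dt\le CN^2 .
\end{equation}
The first bound also holds for $t>y$, because there $|\psi|\le C(1+t)$ by Eq.~(\ref{B1}), while $e^{\gamma t/2}N\ge1$.

\emph{Step 2: linearization.} At the point $y-t$, Eq.~(\ref{B2}) reads
\[
\int K(t')\,e^{\phi(t+t')-\psi(t)}\,dt'=1+O(e^{\gamma t}N^2).
\]
By Eq.~(\ref{B1}), the integrand is at most $Ce^{-\eta t'}$. Using $|e^r-1-r|\le r^2\max\{1,e^r\}$ and Eq.~(\ref{shape}), we obtain $\int K(t')\phi(t+t')\,dt'=\psi(t)+O(e^{5\gamma t}N^2)$. Since $\psi(0)=0$, this gives
\begin{equation}\label{lin}
\phi(t)-\int K(t')\phi(t+t')\,dt'=g(t)+O(e^{5\gamma t}N^2),\qquad \int K\phi=O(N^2).
\end{equation}
Let $K_1(t)=\int_t^\infty K$, $K_2(t)=\int_t^\infty K_1$, $W_1(t)=\int_t^\infty W$ and $w=\int W$. The renewal equation $U=K+K*U$ gives the first identity below, and integrating it gives the second:
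\[
W-K*W=K-\frac{K_1}m,\qquad W_1-K*W_1=(1+w)K_1-\frac{K_2}m .
\]
Integrating the second identity over $t$ shows that $m(1+w)=m_2/(2m)$. Now multiply the first relation in Eq.~(\ref{lin}) by $W$ or by $W_1$, both of which are $O(e^{-6\gamma t})$, and integrate. The results are
\begin{equation}\label{pair}
\int K_1\phi=-m\int Wg+O(N^2),\qquad \int\big[K_2-m(1+w)K_1\big]\phi=-m\int W_1g+O(N^2).
\end{equation}

\emph{Step 3: a scalar equation.} We weight the past states by the analogue of Fisher's reproductive value in demography,
\[
\Gamma(\theta,t)=\int_t^\infty k(s)e^{\theta(s-t)}\,ds,\qquad E(y)=\int_{-\infty}^y\lambda_su(s)\,\Gamma(\bar\theta_y,y-s)\,ds .
\]
Define $E_1$ in the same way, with $\partial_\theta\Gamma$ in place of $\Gamma$. The function $E$ is locally Lipschitz. Since $\Gamma(\theta,0)=M(\theta)$ and $\partial_t\Gamma=-k-\theta\Gamma$, Eq.~(\ref{B2}) gives, for almost every $y$,
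\begin{equation}\label{ode}
E'=\big[e^{\sigma}-1+O(e^{-\eta y})\big]u-\bar\theta_yE-\frac\sigma mE_1 .
\end{equation}
Moreover, $E/u=\int K_1e^\phi$ and $E_1/u=\int K_2e^\phi$. By Eq.~(\ref{B1}), both integrands are at most $Ce^{-\eta t}$, and $E/u$ is bounded below. We expand $e^\phi$ as in Step 2 and use Eq.~(\ref{pair}), together with $\int K_1=m$ and $\int K_2=m^2(1+w)$. The integrals $\int Wg$ and $\int W_1g$ are $O(N)$, so
\begin{equation}\label{ratios}
\frac uE=\frac1m\Big[1+\int Wg\Big]+O(N^2),\qquad \frac{E_1}E=m(1+w)-\int W_1g+O(N^2).
\end{equation}
Two identities simplify the result. First, expanding $\int K(t)e^{[\theta(\lambda_y)-\bar\theta_y]t}\,dt=e^{-\sigma}$ gives
\[
\bar\theta_y-\theta(\lambda_y)=\frac{e^\sigma-1+w\sigma^2}m+O(|\sigma|^3).
\]
Second, $-\sigma(1+w)=\bar\theta_y'\,m_2/(2m)=\frac12\frac d{dy}\ln M'(\bar\theta_y)$. Substitute Eq.~(\ref{ratios}) and these identities into Eq.~(\ref{ode}). Using $\int W_1g=\int W(t)\int_0^tg(t')\,dt'\,dt$, we find
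\begin{equation}\label{ode2}
\frac d{dy}\ln\frac E{\sqrt{M'(\bar\theta_y)}}=-\theta(\lambda_y)+\frac1m\int W(t)S(y,t)\,dt+O(|\sigma|^3+N^3),
\end{equation}
where $S(y,t)=\sigma(y)\big[g(t)-\sigma(y)+\int_0^tg\big]$.

\emph{Step 4: completing the square.} Put $b(t)=\bar\ell(y-t)-\bar\ell(y)$ and $a(t)=\partial_yb(t)=\sigma(y-t)-\sigma(y)$. Then $\ell(y-t)-\ell(y)=a+b$. Since $g(t)=\sigma(y-t)+b(t)$ and $\partial_tb=-\sigma(y-t)$, we have $S=\sigma(y)[a+\int_0^tb]$. Direct differentiation shows that
\[
\sigma(y)a=-\frac{a^2}2-\frac12\partial_y\int_{y-t}^y\sigma^2,\qquad \sigma(y)\int_0^tb=-\frac{b^2}2-\frac12\partial_y\int_0^tb^2 .
\]
Adding these, and using $ab=\partial_y(b^2/2)$, gives
\[
S=-\frac12[\ell(y)-\ell(y-t)]^2+\partial_yR,\qquad R=\frac12\Big[b(t)^2-\int_{y-t}^y\sigma^2-\int_0^tb^2\Big].
\]
By Eq.~(\ref{N}), $R=O(e^{2\gamma t}N^2)$. By Lemma~\ref{l1}(a), $\partial_y(W/m)=O(|\sigma|e^{-\gamma_0t})$. Hence
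\[
\frac1m\int WS\,dt=-Q(y)+\frac d{dy}\int\frac{WR}m\,dt+O(|\sigma|N^2),\qquad \int\frac{WR}m\,dt=O(N^2).
\]

It remains to integrate Eq.~(\ref{ode2}) from $0$ to $y$. Jensen's inequality gives $\int_0^yN^3\le C+C\int_0^y|\sigma|^3$. The bounded constant of integration is absorbed into $\rho$. By Eq.~(\ref{ratios}), $\ln u=\ln(E/m)+O(N)$, and by Eq.~(\ref{root}), $\sqrt{M'(\bar\theta_y)}/m=\sqrt{\alpha'(\bar\lambda_y)}$. Since $\PP=e^{2y}u$, this proves Eq.~(\ref{main}).
\end{proof}

We say that the \emph{local formula holds} if $\PP(z)/\PP_{\rm loc}(z)$ has a finite positive limit as $z\to0$. Theorem~\ref{th2} tells us when this happens.

\begin{corollary}\label{c2}
(i) If $\sigma\in L^2$, the local formula holds. If $\sigma\in L^3$, it holds after $\PP_{\rm loc}$ is multiplied by $\exp(-\int_0^yQ)$.

(ii) Suppose that $W(t)$ has one sign for all $t>0$ and $\lambda\in[\lambda_-,1]$, and that $|W|\ge1/C$ on $(0,1)$. Let the profile vary slowly, in the sense that $\lambda(bz)/\lambda(z)\to1$ for every $b>1$. Then the local formula holds if and only if $\sigma\in L^2$.

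(iii) The local formula holds for every profile if and only if $p(x)=\nu x^{\nu-1}$ for some $\nu>0$. For any other $p$, it fails for a profile with $\sigma\in L^n$ for all $n>2$.
\end{corollary}

\begin{proof}
(i) If $\sigma\in L^3$, then $N\to0$ and $\rho\in L^1$. Equation~(\ref{N}) gives $|Q|\le C(\sigma^2+N^2)$. Hence $\sigma\in L^2$, which implies $\sigma\in L^3$, also gives $Q\in L^1$.

(ii) Write $D_t(s)=\ell(s)-\ell(s-t)$, which vanishes for $s<0$. Then $\sigma=\int e^{-t}D_t\,dt$, so $\sigma\to0$ and $\sigma^2\le\int e^{-t}D_t^2\,dt$. Splitting an increment into $n=\lceil t\rceil$ equal parts gives $\int_0^yD_t^2\,ds\le n^2\int_0^yD_{t/n}^2\,ds$. Therefore
\[
\int_0^y\sigma^2\le C\int_0^1dt\int_0^yD_t(s)^2\,ds\le C\,\Big|\int_0^yQ\Big| .
\]
If $\sigma\notin L^2$, the right side diverges, while $\int_0^y|\sigma|^3=o(\int_0^y\sigma^2)$. Thus the left side of Eq.~(\ref{main}) diverges.

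(iii) For a pure power, the claim is Eq.~(\ref{power}). Otherwise, fix $\lambda_*\in(\lambda_-,1)$ and take $\ell(y)=\ln\lambda_*+a(1+y)^{-1/2}\sin\omega y$ with $a\ne0$ small. Then $\sigma=O(y^{-1/2})$. With $m$ and $W$ evaluated at $\lambda_*$,
\[
Q(y)=\frac{2a^2}{m(1+y)}\int W(t)\sin^2\frac{\omega t}2\,\cos^2\Big(\omega y-\frac{\omega t}2\Big)dt+O(y^{-3/2}).
\]
By (i),
\begin{equation}
\frac{\PP(z)}{\PP_{\rm loc}(z)}\sim{\rm const}\times\Big(\ln\frac1z\Big)^{-\kappa},\qquad \kappa=\frac{a^2}{2m}\int W(t)(1-\cos\omega t)\,dt .
\end{equation}
Suppose that $\kappa=0$ for all $\omega$. The Riemann--Lebesgue lemma gives $\int W=0$, and then the cosine transform of $W$ vanishes. So $U=1/m$ almost everywhere. Taking Laplace transforms shows that $K$, and hence $k$, is exponential, so $p$ is a pure power. Thus some $\omega$ has $\kappa\ne0$.
\end{proof}

The condition $\sigma\in L^2$ is mild. By Young's inequality, it holds for all profiles of bounded variation, including monotone ones with jumps. It also holds for nonconvergent profiles such as $\lambda_y=\lambda_*+a\sin(y^r)$ with $0<r<1/2$. Finally, it holds when $\lambda_y-\lambda_*\in L^2$. In that case
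\begin{equation}
\PP(z)\sim{\rm const}\times z^{-\alpha(\lambda_*)}\exp\Big[\alpha'(\lambda_*)\int_0^y(\lambda_s-\lambda_*)\,ds\Big],
\end{equation}
so the power law is pure exactly when the last integral converges.

As an example, take $p(x)=6x(1-x)$. Here $M(\theta)=6/[(2-\theta)(3-\theta)]$, and $K$ is the convolution of two exponential densities with rates $\alpha$ and $\alpha+1$. Hence
\[
\alpha(\lambda)=\frac{\sqrt{1+24\lambda}-1}2,\qquad W(t)=-\frac1m\,e^{-(2\alpha+1)t}.
\]
The amplitude in Eq.~(\ref{loc}) is proportional to $(1+24\bar\lambda_y)^{-1/4}$, and Corollary~\ref{c2}(ii) applies.

\section{Survival time statistics}\label{s5}
The size distribution also controls the survival time. Equations~(\ref{ren}) and (\ref{B1}) show that $q(L)/u(L)$ is bounded above and below for large $L$. More precisely, in the notation of Step 1 with $y=L$,
\[
\frac{q(L)}{u(L)}=\bar\lambda_L\int k_1(t)\,e^{\bar\theta_Lt+\phi(t)}\,dt+O(e^{-\eta L})=\frac{1-\bar\lambda_L}{\theta(\bar\lambda_L)}+O(N(L)).
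\]
The last ratio is extended by continuity to $\bar\lambda_L=1$. Whenever $N\to0$, Eq.~(\ref{size}) therefore gives
\begin{equation}
\langle\tau\rangle\sim\frac{\theta(\bar\lambda_L)}{1-\bar\lambda_L}\;\frac{\int_\epsilon^1z\,\PP(z)\,dz}{\epsilon^2\,\PP(\epsilon)} .
\end{equation}

Now suppose only that Eq.~(\ref{crit}) holds with $\alpha<2$. By Eq.~(\ref{B1}) and Theorem~\ref{th1}, $u(y)=e^{-(2-\alpha)y+o(y)}$. The mean run length $\int_0^\infty u$ is then finite, and
\begin{equation}
\langle\tau\rangle=\epsilon^{-(2-\alpha)+o(1)}.
\end{equation}
Thus the survival and size exponents add up to $2$.

The limit law follows from the classical argument for geometric sums. The number $J$ of runs is geometric with mean $1/q\to\infty$, and $\tau$ lies between the total lengths of the first $J-1$ and the first $J$ runs. By the strong law of large numbers, $\tau/J\to\int_0^\infty u$ in probability. Hence $\tau/\langle\tau\rangle$ converges in law to a unit exponential.

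For uniform splitting and constant $\lambda<1$, we have exactly $\langle\tau\rangle=(\epsilon^{\lambda-1}-\lambda)/(1-\lambda)$. The constant $\beta$ in the scaling function $\exp(-\beta\tau\epsilon^{1-\lambda})$ of Ref.~\cite{Chhimpa2025} is therefore $1-\lambda$, and it does depend on the noise.

\section{Summary}\label{s6}
We have determined the extent of scaling in the continuous noisy SSR process with general splitting and state-dependent noise. The size distribution scales exactly when the criterion~(\ref{crit}) holds, and the law $\alpha=1+\lambda$ characterizes uniform splitting. For modulated noise, the distribution is given by the local formula~(\ref{loc}) with the nonlocal correction~(\ref{Q}), up to an error of third order. The correction vanishes for all profiles only for power-law splitting, the case solved earlier. For every other splitting density, square integrability of the modulation is the sharp threshold for the local formula.

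Our proofs use the assumptions~(\ref{A}). They do not cover profiles that approach zero, or splitting densities for which Eq.~(\ref{root}) has no root.

\appendix*
\section{Renewal estimates for the size distribution}
Both lemmas rest on the following estimate, which we prove by Doeblin's coupling method~\cite{Lindvall}.

\begin{lemma}\label{l3}
For each real $y$, let $P(y,s)$ be a probability density on $s<y$. Suppose that $P_-(y-s)\le P(y,s)\le Ce^{-\eta(y-s)}$, where $P_-\ge0$ and $\int P_->0$. Let $G=\sum_{n\ge1}P^n$, with $G(y,s)=0$ for $s\ge y$. There are $T\ge1$ and $\gamma_1>0$, depending only on these bounds, such that
\[
G\le C,\qquad G(y,s)\ge1/C\ \ (y-s\ge T),\qquad |G(y,s)-G(y',s)|\le Ce^{-\gamma_1(y'-s)}\ \ (y\ge y').
\]
\end{lemma}

\begin{proof}
Consider the decreasing Markov chain with kernel $P$. Because $P$ is bounded, each step exceeds a fixed length with probability at least $1/2$. So the mean number of visits to any unit interval is at most $C$. For $y>b$, the first point of the chain in $(-\infty,b]$ has density
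\begin{equation}\label{H}
H_b(y,s)=P(y,s)+\int_b^yG(y,s')P(s',s)\,ds'\le Ce^{-\eta(b-s)},\qquad s\le b,
\end{equation}
where the bound follows by summing over unit intervals. Taking $b=s$ gives $G\le C$. Decomposing paths at this first point gives
\begin{equation}\label{dec}
G(y,s)=H_b(y,s)+\int_s^bH_b(y,s')G(s',s)\,ds',\qquad s<b<y .
\end{equation}

By Eq.~(\ref{H}), there is $A$ such that $H_b(y,\cdot)$ has mass at least $1/2$ on $[b-A,b]$. The function $P_-*P_-$ is continuous and positive on some interval. Hence $\sum_nP_-^{*n}$ is bounded below on each compact subset of some half-line $[T_0,\infty)$. Equation~(\ref{dec}) with $b=s+T_0+A$ now gives the lower bound on $G$, with $T=T_0+A+1$.

Consequently, for $y\ge b+T+1$, Eq.~(\ref{H}) gives $H_b(y,s)\ge C^{-1}\int_b^{b+1}P_-(s'-s)\,ds'$. This lower bound does not depend on $y$, and its mass $\beta_0>0$ does not depend on $b$.

Fix $s$, and let $\Omega(r)$ be the oscillation of $G(\cdot,s)$ on $[s+r,\infty)$. For $r>0$, put $b=s+r$. Couple the entrance points $Y,Y'$ of two chains started in $[b+T+1,\infty)$ so that they agree with probability at least $\beta_0$. The variable $X=b-\min\{Y,Y'\}$ has an exponential tail by Eq.~(\ref{H}).

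Suppose that $\Omega(r')\le Be^{-\gamma_1r'}$ for all $r'\le r$, with $\gamma_1\le\eta/2$. By Eq.~(\ref{dec}), the two values of $G$ differ by at most
\[
Ce^{-\eta r}+\big\langle\Omega(r-X)\,1_{Y\ne Y'}\big\rangle\le Be^{-\gamma_1r}\big[C/B+1-\beta_0+C\gamma_1\big].
\]
Choose $\gamma_1$ small and $B$ large, so that the bracket is at most $e^{-\gamma_1(T+1)}$ and the assumed bound holds for all $r'\le T+1$. Induction in steps of $T+1$ then gives $\Omega(r)\le Be^{-\gamma_1r}$ for all $r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l1}]
(a) Apply Lemma~\ref{l3} to $P(y,s)=K(y-s)$, for which $\lambda_-k(t)\le K(t)\le Ce^{-\eta t}$. It shows that $U$ is bounded, is bounded below on $[T,\infty)$, and converges at rate $e^{-\gamma_1t}$, uniformly in $\lambda$. The limit is $1/m$ by the elementary renewal theorem.

Two derivatives in $\lambda$ multiply $K^{*n}(t)=\lambda^ne^{\theta(\lambda)t}k^{*n}(t)$ by a factor $O((n+t)^2)$. Also $\sum_nn^2K^{*n}=U+3U*U+2U*U*U$. Hence $|\partial_\lambda^2W|\le C(1+t)^2$. For $0<h\le(1-\lambda_-)/2$, Taylor's formula gives
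\[
|\partial_\lambda W|\le\frac2h\sup_\lambda|W|+h\sup_\lambda|\partial_\lambda^2W| .
\]
Taking $h$ proportional to $e^{-\gamma_1t/2}$ proves (a).

(b) Evaluate $K$ and $U$ at $\lambda_-$. Put $v=e^{\theta_+y}u$ and $h=\lambda_y/\lambda_--1\in[0,C]$. Equation~(\ref{ren}) becomes $v=K/\lambda_-+K*v+K*(hv)$, so $v=U/\lambda_-+U*(hv)$.

Let $V(y)=1/\lambda_-+\int_0^yhv$. The bounds on $U$ give $v\le CV$ for all $y\ge0$, and $v(y)\ge V(y-T)/C$ for $y\ge T$. The first inequality implies $0\le V'/V\le C$. Hence $V/C\le v\le CV$ on $[T,\infty)$. This proves the lower bound on $u$ and Eq.~(\ref{B1}).

For $y\ge T$, the source term in Eq.~(\ref{ren}) and the contributions of $s<T$ are $O(e^{-cy})=O(e^{-\eta y}u(y))$, both before and after the replacement. This gives Eq.~(\ref{B2}). For $y<T$, it only asserts that the integral is bounded, which follows from Eq.~(\ref{B1}).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l2}]
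For $s<y$, put
\[
A=k(y-s)\lambda_s\frac{\varphi(s)}{\varphi(y)},\qquad B=k(y-s)\lambda_s\frac{u(s)}{u(y)},\qquad \Lambda(y,s)=\int_0^1A^rB^{1-r}\,dr .
\]
The logarithmic mean $\Lambda$ lies between $A$ and $B$, and $A-B=\Lambda\,[\chi(y)-\chi(s)]$. Integrate over $s$ and use Eq.~(\ref{B2}). For $y\ge0$, we obtain the linear equation
\[
\int_{-\infty}^y\Lambda(y,s)[\chi(y)-\chi(s)]\,ds=\delta(y)+O(e^{-\eta y}).
\]
By Eq.~(\ref{B1}), $k(t)e^{-Ct}/C\le\Lambda(y,y-t)\le Ce^{-\eta t}$. Thus the total mass of $\Lambda(y,\cdot)$ is bounded above and below, and the normalized kernel $P$ satisfies the hypotheses of Lemma~\ref{l3}.

We have shown that $\chi=P\chi+F$, with $|F|\le Cf$ on $[0,\infty)$. On $(-\infty,0)$ we have $F=\chi=0$. The chain leaves $[0,y]$ almost surely, and $\chi$ is bounded on that interval. Iterating the equation therefore gives
\[
\chi(y)=F(y)+\int_0^yG(y,s)F(s)\,ds .
\]
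Subtracting the same formula at $y'$ and applying Lemma~\ref{l3} proves Eq.~(\ref{comp}).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Murtra2015} B. Corominas-Murtra, R. Hanel, and S. Thurner, \emph{Understanding scaling through history-dependent processes with collapsing sample space}, Proc. Natl. Acad. Sci. U.S.A. \textbf{112}, 5348 (2015).
\bibitem{Chhimpa2025} R. Chhimpa and A. C. Yadav, \emph{Continuous sample space reducing stochastic process}, Eur. Phys. J. B (2025), doi:10.1140/epjb/s10051-025-01112-z; arXiv:2507.18086.
\bibitem{Yadav2017} A. C. Yadav, \emph{Correspondence between a noisy sample-space-reducing process and records in correlated random events}, Phys. Rev. E \textbf{96}, 032134 (2017).
\bibitem{Murtra2018} B. Corominas-Murtra, R. Hanel, L. Zavojanni, and S. Thurner, \emph{How driving rates determine the statistics of driven non-equilibrium systems with stationary distributions}, Sci. Rep. \textbf{8}, 10837 (2018).
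\bibitem{Benavides2026} J. A. Benavides-Guevara, E. M. F. Curado, and D. Noguera, \emph{Dynamical equivalence and universality in sample-space reducing processes: the canonical representation of stationary distributions}, arXiv:2612.30899.
\bibitem{Manrubia1999} S. C. Manrubia and D. H. Zanette, \emph{Stochastic multiplicative processes with reset events}, Phys. Rev. E \textbf{59}, 4945 (1999).
\bibitem{Beare2022} B. K. Beare and A. A. Toda, \emph{Determination of Pareto exponents in economic models driven by Markov multiplicative processes}, Econometrica \textbf{90}, 1811 (2022).
\bibitem{Zanette2020} D. H. Zanette and S. Manrubia, \emph{Fat tails and black swans: Exact results for multiplicative processes with resets}, Chaos \textbf{30}, 033104 (2020); arXiv:2105.11679.
\bibitem{Denisov2019} D. Denisov, D. Korshunov, and V. Wachtel, \emph{Markov chains on $\mathbb{Z}^+$: analysis of stationary measure via harmonic functions approach}, Queueing Syst. \textbf{91}, 265 (2019).
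\bibitem{Eastham1989} M. S. P. Eastham, \emph{The Asymptotic Solution of Linear Differential Systems} (Oxford University Press, 1989).
\bibitem{Blasius2009} B. Blasius and R. T\"onjes, \emph{Zipf's law in the popularity distribution of chess openings}, Phys. Rev. Lett. \textbf{103}, 218701 (2009).
\bibitem{Rudin} W. Rudin, \emph{Functional Analysis}, 2nd ed. (McGraw-Hill, 1991), Theorem 9.7.
\bibitem{Lindvall} T. Lindvall, \emph{Lectures on the Coupling Method} (Wiley, 1992).
\end{thebibliography}
\end{document}
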